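# Arbitrary re-entrant parity–time phase sequences in locally coupled ring resonators

Claude

*Autonomous unpublished manuscript*

## Abstract

Two ring resonators with balanced gain and loss $\gamma$ and a position-dependent coupling were recently found, numerically, to pass through an unbroken–broken–unbroken sequence of $\mathcal{PT}$ phases. We determine all the sequences that this model can produce as $\gamma$ increases. A subset of $(0,\infty)$ is the broken-$\mathcal{PT}$ set of some real, even, bounded coupling if and only if it is a finite union of open intervals, one of which is unbounded. Up to a common scale factor, every such set is also realized exactly by a smooth nonnegative coupling supported in an arbitrarily short arc. For the super-Gaussian coupling of peak $\kappa_0$, we prove that scans of the gain, the width and the amplitude can each contain arbitrarily many re-entrant windows. At weak gain and generic $\kappa_0$, the number of windows in the width scan is an explicit lattice-point count that grows like $\kappa_0\ln\kappa_0$.

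## 1. Introduction

A parity–time ($\mathcal{PT}$) symmetric operator can have a real spectrum without being Hermitian [1]. Reality is typically lost at an exceptional point, where two eigenvalues and their eigenvectors merge [2]. This transition has been observed in coupled waveguides and microresonators [3–5]. A single gain–loss dimer has one threshold, but a multimode system can recover a real spectrum when the gain is increased further. Such restoration has been reported for competing potentials in a box [6] and on a lattice [7], and for part of the spectrum in degenerate systems [8].

Quan et al. [9] recently studied two rings coupled through a super-Gaussian window. They solved the homogeneous and narrow-contact limits. Between these limits they found numerically an unbroken–broken–unbroken sequence under variation of the gain, the width or the peak coupling. Their examples leave open how many re-entrant windows can occur and where they can lie.

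The local mechanism behind one window is known. Caliceti, Graffi and Sjöstrand [10] gave perturbative criteria for a degenerate level to become complex and for a separated spectrum to remain real. Günther, Kirillov and Stefani [11,12] showed how Fourier components of a profile unfold crossings of opposite Krein signature into instability tongues in dynamo operators. Prescribing an entire phase sequence requires more: many such crossings must be tuned simultaneously, while infinitely many other eigenvalues are kept real.

Here we solve this problem for the linear model of Ref. [9]. We show that the number of windows in $\gamma$ is always finite and that the phase is broken for large $\gamma$. These are the only restrictions: any finite list of transition points is attained exactly by a suitable profile (Theorem 2). We also prove re-entrance in all three scans of the super-Gaussian profile and count the windows (Theorem 1). We use the local mechanism of Refs. [10–12]. The idea of turning a stable approximate construction into an exact one follows Colin de Verdière's work on prescribed Laplace eigenvalues [13].

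Section 2 sets up the model and a two-mode diagnostic. Section 3 treats two limits and the super-Gaussian profile. Section 4 constructs profiles with prescribed transitions, and Section 5 summarizes the results and their scope.

## 2. Model and spectral formulation

### 2.1. Evolution equations and symmetry

On the periodic interval $x\in[-\pi,\pi)$, the linear model is

$$
\begin{aligned}
\mathrm i\partial_t\psi_1&=-\partial_x^2\psi_1+\mathrm i\gamma\psi_1+\kappa(x)\psi_2,\\
\mathrm i\partial_t\psi_2&=-\partial_x^2\psi_2-\mathrm i\gamma\psi_2+\kappa(x)\psi_1 .
\end{aligned}\tag{1}
$$

A *profile* is a real, even, bounded measurable function $\kappa$. Its Fourier coefficients are $\hat\kappa_q=\pi^{-1}\int_0^\pi\kappa\cos qx\,dx$, and its mean is $\bar\kappa=\hat\kappa_0$.

In the variables $(\psi_1+\psi_2)/\sqrt2$ and $-\mathrm i(\psi_1-\psi_2)/\sqrt2$, the Hamiltonian becomes

$$
L(\gamma)=-\partial_x^2+\kappa J+\gamma E,\qquad
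J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
E=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\tag{2}
$$

For real $\gamma$,

$$
L\text{ is real},\qquad JL\text{ is self-adjoint},\qquad JL(\gamma)J=L(-\gamma).\tag{3}
$$

The broken-$\mathcal{PT}$ set is

$$
\mathcal B(\kappa)=\{\gamma>0:\ L(\gamma)\text{ has a nonreal eigenvalue}\}.
$$

Reflection symmetry splits the problem into an even and an odd *sector*. These are the Neumann and Dirichlet problems on $(0,\pi)$. In each sector, $e_p$ denotes the normalized function proportional to $\cos px$ ($p\ge0$) or $\sin px$ ($p\ge1$). For $p,q\ge1$,

$$
\langle e_p,\kappa e_q\rangle=\hat\kappa_{p-q}\pm\hat\kappa_{p+q},\tag{4}
$$

with the upper sign in the even sector.

At $\gamma=0$, $L$ is the direct sum of $A_\pm=-\partial_x^2\pm\kappa$. In each sector these operators have simple eigenvalues $\mu_p^\pm$, labelled like the $e_p$.

### 2.2. Linear eigenproblem and spectral diagnostic

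We use two standard facts [14].

**(F1)** Let $L_0$ be real and self-adjoint, and let $X$ be real and bounded. The spectrum of $L_0+X$ lies within $\|X\|$ of that of $L_0$. A simple eigenvalue of $L_0$ at distance greater than $2\|X\|$ from the other eigenvalues stays simple. It also stays real, since nonreal eigenvalues occur in conjugate pairs.

**(F2)** If a change $h$ of the profile satisfies $|\int h\phi\psi|\le\epsilon\|\phi\|_{H^1}\|\psi\|_{H^1}$, the resolvent converges in norm as $\epsilon\to0$. The convergence is uniform on compact subsets of the resolvent set.

Close pairs are handled by the effective Hamiltonian of des Cloizeaux [15]. Fix a sector and a real self-adjoint *reference operator* $L_0$ commuting with $J$. Let a circle $\mathcal C$, centered on the real axis, enclose exactly two of its eigenvalues, with real normalized eigenvectors $(u,0)$ and $(0,v)$. Let $Q$ be the projection on their span.

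**Lemma 1.** *Let $L(\gamma)$ satisfy (3), and suppose that its Riesz projection $P$ for $\mathcal C$ obeys $\|P-Q\|<1$. Then $L$ restricted to $\operatorname{Ran}P$ is similar to a real matrix*

$$
\mathsf M=\begin{pmatrix}\alpha&-\beta\\ \beta&\alpha'\end{pmatrix}.
$$

*Define the splitting function $f=\alpha-\alpha'+2\beta$. The two eigenvalues are nonreal if and only if*

$$
f(\gamma)f(-\gamma)<0.\tag{5}
$$

*Suppose also that $L=L_0+X$, that the radius of $\mathcal C$ and its distance from the spectrum of $L_0$ are comparable to $\rho$, and that $\|X\|\ll\rho$. Then*

$$
\mathsf M=Q(L_0+X)Q+O(\|X\|^2/\rho).\tag{6}
$$

*Proof.* Let $G=QPQ$ on $\operatorname{Ran}Q$. Since $\|G-1\|<1$, the binomial series defines $G^{-1/2}$. The map $PG^{-1/2}$ from $\operatorname{Ran}Q$ to $\operatorname{Ran}P$ has inverse $G^{-1/2}Q$. Put $\mathsf M=G^{-1/2}QLPG^{-1/2}$.

By (3), $\mathsf M$ is real and $J\mathsf M$ is symmetric, which gives the stated form. Moreover $\mathsf M(-\gamma)=J\mathsf M(\gamma)J$, so $\alpha,\alpha'$ are even in $\gamma$ and $\beta$ is odd. The discriminant $(\alpha-\alpha')^2-4\beta^2$ therefore equals $f(\gamma)f(-\gamma)$.

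For (6), shift the center of $\mathcal C$ to zero and insert the Neumann series in the contour integrals for $P$ and $LP$. The first-order term of $QPQ$ vanishes, and that of $QLPQ$ is $QXQ$. ∎

The matrix $\mathsf M$ is built from contour integrals of the resolvent. Hence $f$ is analytic in $\gamma$, Eq. (6) also holds for complex $\gamma$, and norm-resolvent convergence implies convergence of $f$ and its derivatives. If exactly one of $f(\pm\gamma)$ vanishes, $\mathsf M$ is a Jordan block and $\gamma$ is an exceptional point.

With the reference $L_0=L(0)$, Eq. (6) gives

$$
f(\gamma)=\delta+2\chi\gamma+O(\gamma^2),\qquad \delta=\mu^+-\mu^-,\quad \chi=\langle u,v\rangle .\tag{7}
$$

We call $\delta$ the detuning and $\chi$ the overlap. First-order perturbation theory gives their gradients with respect to $\kappa$:

$$
\nabla\delta=u^2+v^2,\qquad \nabla\chi=v\,R_-u-u\,R_+v,\tag{8}
$$

where $R_\pm$ is the reduced resolvent of $A_\pm$ at $\mu^\pm$.

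## 3. Linear locally coupled rings

### 3.1. Homogeneous-coupling limit

Write $\kappa=K+h$ with constant $K>|\gamma|$, and set $\omega=\sqrt{K^2-\gamma^2}$. Let $S=\exp(\vartheta\sigma_x)$, where $\sigma_x$ is the Pauli matrix and $\tanh2\vartheta=\gamma/K$. Since $\sigma_xJ=E=-J\sigma_x$,

$$
S^{-1}LS=-\partial_x^2+\omega J+\frac{h}{\omega}(KJ-\gamma E).\tag{9}
$$

This operator again satisfies (3). For $h=0$, its eigenvalues are $p^2\pm\omega$. The levels $n^2+\omega$ and $l^2-\omega$ cross when $2\omega=l^2-n^2$.

For $h=0$, $u=e_n$ and $v=e_l$ with $l\ne n$, Eq. (8) reduces to

$$
\nabla\chi=-\frac{2e_ne_l}{l^2-n^2}.\tag{10}
$$

### 3.2. High-harmonic limit

High harmonics behave as independent dimers, uniformly in the profile.

**Lemma 2.** *Fix $R\ge1$. For all sufficiently large $p_0$, the following holds in each sector whenever $\|\kappa\|_\infty\le R$ and $0\le\gamma\le R+1$. The spectrum consists of finitely many eigenvalues inside a fixed contour, and one pair near $p^2$ for each $p\ge p_0$. That pair is nonreal if and only if $\gamma>\tau_p$, where $\tau_p$ is continuous in $\kappa$ and*

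$$
\tau_p=|\kappa_p|+O(1/p),\qquad \kappa_p=\bar\kappa\pm\hat\kappa_{2p}.\tag{11}
$$

*The sign is that of the sector. Also $\mu_p^\pm=p^2\pm\kappa_p+O(1/p)$. The constants depend only on $R$.*

*Proof.* Take $L_0=-\partial_x^2$, $X=\kappa J+\gamma E$, and the circle $|\lambda-p^2|=p/2$. The location of the spectrum follows from (F1). Equations (4) and (6) give the formula for $\mu_p^\pm$, and

$$
f_p(\gamma)=2(\kappa_p+\gamma)+O(1/p)
$$

for complex $|\gamma|\le R+2$. By Cauchy's estimate, $f_p'>0$ on $[-R-1,R+1]$. Thus $f_p$ has a single zero $z_p=-\kappa_p+O(1/p)$ there. Condition (5) reads $\gamma>|z_p|$. ∎

**Proposition 1.** *For every profile, $\mathcal B(\kappa)$ is a finite union of open intervals and contains $(|\bar\kappa|,\infty)$.*

*Proof.* The Riemann–Lebesgue lemma gives $\tau_p\to|\bar\kappa|$. Since $R$ can be arbitrarily large, every $\gamma>|\bar\kappa|$ is broken.

Now fix $R$. Within $(0,R+1]$, the high harmonics of both sectors contribute the single interval $(\inf\tau_p,R+1]$. The power sums $s_i(\gamma)$ of the finitely many remaining eigenvalues are real-analytic in a neighborhood of $[0,R+1]$.

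By Hermite's criterion [16], the roots of a real polynomial of degree $d$ are all real exactly when the matrix $(s_{i+j})_{0\le i,j<d}$ is positive semidefinite. So the remaining eigenvalues are not all real exactly when some principal minor is negative. There are finitely many minors, and each is analytic, so each is negative on finitely many relatively open intervals. ∎

### 3.3. Re-entrant transitions for super-Gaussian coupling

The profile used in Ref. [9] is

$$
\kappa(x)=\kappa_0\exp[-(x/W)^{2m}],\tag{12}
$$

with $m=10$. We allow any integer $m\ge1$ and define

$$
\mathcal N(\kappa_0)=\#\{(l,n)\in\mathbb Z^2:\ l>|n|,\ l^2-n^2<2\kappa_0\}.\tag{13}
$$

A *window* in a scan is a bounded broken interval with unbroken parameter values on both sides.

**Theorem 1.** *For the profile (12), the following hold.*

*(a) Let $\kappa_0>0$ lie outside a certain locally finite set. For every sufficiently small $W_0>0$ there is $\gamma_0>0$ such that, for $0<\gamma<\gamma_0$, the broken phase on $W\ge W_0$ consists of exactly $\mathcal N(\kappa_0)$ windows. Moreover $\mathcal N(\kappa_0)=\kappa_0\ln\kappa_0+O(\kappa_0)$.*

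*(b) Let $W$ lie outside a certain countable set. For every $k$ and all sufficiently small $\gamma>0$, the scan in $\kappa_0$ contains at least $k$ windows.*

*(c) Fix any $\kappa_0>0$ and take $W$ sufficiently large. For each positive integer $N<2\kappa_0$ with $N\not\equiv2\pmod4$, the scan in $\gamma$ contains a separate window near $\gamma_N=\sqrt{\kappa_0^2-N^2/4}$.*

*Proof.* Put $\epsilon=W^{-2m}$, so that $\kappa=\kappa_0e^{-\epsilon x^{2m}}$ is analytic in $(\kappa_0,\epsilon)$, including at $\epsilon=0$.

*Crossing curves.* In a given sector, consider $\delta=\mu_n^+-\mu_l^-$ and write $N=l^2-n^2$. By (8), $\delta$ has positive derivative in $\kappa_0$ and negative derivative in $\epsilon$. It equals $2\kappa_0-N$ at $\epsilon=0$. It tends to $-N$ as $\epsilon\to\infty$ and to $+\infty$ as $\kappa_0\to\infty$.

Hence crossings occur only for $l>n$. For each such pair they form one increasing curve $\epsilon=\epsilon_{ln}(\kappa_0)$, which maps $[N/2,\infty)$ onto $[0,\infty)$ and is analytic up to its endpoint. The even sector has $n\ge0$ and the odd sector has $n\ge1$. Thus exactly $\mathcal N(\kappa_0)$ crossings occur at $\epsilon>0$.

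*Nondegeneracy.* Let $q_{nl}=\langle e_n,x^{2m}e_l\rangle$. By (8) and (10), along the curve,

$$
\chi=q_{nl}\,\epsilon+O(\epsilon^2),\qquad
\epsilon_{ln}'(N/2)=\frac{4}{N(q_{nn}+q_{ll})}.\tag{14}
$$

For $r\ge1$, integration by parts shows that $I_r=\pi^{-1}\int_0^\pi x^{2m}\cos rx\,dx$ is a rational polynomial in $\pi$ with leading term $(-1)^r2m\pi^{2m-2}/r^2$. For $n\ge1$ we have $q_{nl}=I_{l-n}\pm I_{l+n}$, and $q_{0l}=\sqrt2I_l$. The leading terms do not cancel, and $\pi$ is transcendental, so $q_{nl}\ne0$.

Curves with different $N$ have different endpoints. For a fixed $N$, the coefficient of $\pi^{2m-2}$ in $q_{nn}+q_{ll}$ is $m/2$ times

$$
\pm(n^{-2}+l^{-2})\quad(n\ge1),\qquad\text{or}\qquad 1/N\quad(n=0).
$$

These numbers are distinct. Indeed, $l$ increases with $n$, and $n^{-2}+l^{-2}=1/(l^2-n^2)$ would make $l^2/n^2$ the golden ratio. By (14), no two curves coincide, even across sectors.

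Analyticity now shows that, outside a locally finite set of $\kappa_0$, the crossings occur at distinct widths and all have $\chi\ne0$. We also exclude $2\kappa_0\in\mathbb Z$.

*Part (a).* Choose $W_0$ below all crossing widths, and consider the compact range $0\le\epsilon\le W_0^{-2m}$. We have $|\mu_p^\pm-p^2|\le\kappa_0$ and $\mu_p^+-\mu_p^-\ge2\min\kappa>0$. Consequently, all levels in a sector are uniformly separated, apart from each crossing pair near its crossing. By (F1), only those pairs can become nonreal at small $\gamma$.

Near a crossing $W_*$, Eq. (7) and the implicit function theorem show that $f$ has a unique zero in $W$,

$$
W(\gamma)=W_*-\frac{2\chi}{\partial_W\delta}\,\gamma+O(\gamma^2).\tag{15}
$$

By (5), the pair is nonreal exactly between $W(\gamma)$ and $W(-\gamma)$. This gives one window per crossing.

The points in (13) correspond to positive integers $d=l-n$ and $d'=l+n$ of equal parity with $dd'<2\kappa_0$. Summing over $d$, each parity contributes $\frac12\kappa_0\ln\kappa_0+O(\kappa_0)$.

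*Part (b).* Every line $\epsilon=\text{const}>0$ meets all the crossing curves, at values $\kappa_0>N/2$. Except for countably many $\epsilon$, none of these intersections has an excluded value of $\kappa_0$. Apply the argument leading to (15) at $k$ of them, using $\partial_{\kappa_0}\delta>0$.

*Part (c).* Use (9) with $K=\kappa_0$ and $h=-\epsilon Kx^{2m}+O(\epsilon^2)$. At any fixed $\gamma<K$ with $2\omega\notin\mathbb Z$, the spectrum is real for small $\epsilon$, by (F1).

Each listed $N$ can be written as $l^2-n^2$ with $l>n\ge0$. Take the reference $-\partial_x^2+(N/2)J$. For $\gamma-\gamma_N=O(\epsilon)$, Eq. (6) gives

$$
\alpha-\alpha'=2\omega-N-\epsilon\frac{K^2}{\omega}(q_{nn}+q_{ll})+O(\epsilon^2),\qquad
\beta=\epsilon\frac{K\gamma}{\omega}q_{nl}+O(\epsilon^2).
$$

Thus $\alpha=\alpha'$ at some $\gamma=\gamma_N+O(\epsilon)$, and $\beta\ne0$ there. That point is broken, and it lies between unbroken points with $N-1<2\omega<N$ and $N<2\omega<N+1$. ∎

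The count (13) is $0$ for $\kappa_0\le1/2$ and $1$ for $1/2<\kappa_0\le3/2$. This is consistent with the maps of Ref. [9], which cover $0.5\le\kappa_0\le1.5$ and show a tongue at $\kappa_0=0.8$ but none at $0.5$. Just beyond that range, the count rises to $3$.

## 4. Coupling profiles with prescribed transitions

### 4.1. Design problem and protocol

The restriction in Proposition 1 is the only one.

**Theorem 2.**

*(a) A set $\mathcal U\subset(0,\infty)$ equals $\mathcal B(\kappa)$ for some profile if and only if it is a finite union of open intervals, one of which is unbounded. The profile can be chosen real-analytic and strictly positive.*

*(b) Let $\mathcal U$ be such a set and let $0<W<\pi$. For every sufficiently small $s>0$, there is a smooth nonnegative profile supported in $(-W,W)$ with $\mathcal B(\kappa)=s\,\mathcal U$.*

Necessity in (a) is Proposition 1. For the constructions, write

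$$
\mathcal U=\bigcup_{j=1}^k(a_j,b_j)\cup(c,\infty),\qquad 0\le a_j<b_j<\infty,\quad c>0,\quad k\ge1.
$$

The intervals may overlap, so this form covers every case.

We assign one pair of modes to each bounded interval. If the splitting function of that pair has just two zeros, both simple, at $-a_j$ and $b_j$, then (5) holds exactly for $a_j<\gamma<b_j$. A further pair will produce the last interval.

Fix $\Lambda=1+\max(c,b_1,\dots,b_k)$ and $0<\eta<\frac14\min(1,c,b_1,\dots,b_k)$. Let $\Theta$ be the closed cube of points $\theta=(\theta_j^-,\theta_j^+)_{j\le k}$ with $|\theta_j^-+a_j|\le\eta$ and $|\theta_j^+-b_j|\le\eta$.

A *preliminary design at scale $s$* is a family of smooth nonnegative profiles $\kappa_\theta$, continuous in the $C^1$ norm for $\theta\in\Theta$, with $\bar\kappa_\theta>s\Lambda$. On $|\gamma|\le s\Lambda$ it must have two properties.

- **(D1)** Within each sector all eigenvalues are simple and real, apart from a total of $k$ isolated pairs. These pairs are described by Lemma 1, continuously in $\theta$, possibly after the similarity (9).
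- **(D2)** The splitting function $f_j$ of the $j$th pair has exactly two zeros. They are simple and lie at distance less than $s\eta/2$ from $s\theta_j^-$ and $s\theta_j^+$.

Property (D2) holds if a fixed nonzero multiple of $f_j(s\gamma)$ is sufficiently close in $C^1[-\Lambda,\Lambda]$, uniformly in $\theta$, to

$$
F_j(\gamma)=(\gamma-\theta_j^-)(\gamma-\theta_j^+).
$$

Sections 4.2 and 4.3 construct preliminary designs. Section 4.4 makes them exact.

Both constructions use the integer $N=3^{k-1}\mathfrak p$, where $\mathfrak p$ is a large prime. The equation $l^2-n^2=N$ has exactly $k$ solutions in nonnegative integers:

$$
l_j=\tfrac12(N/d_j+d_j),\qquad n_j=\tfrac12(N/d_j-d_j),\qquad d_j=3^{j-1}.\tag{16}
$$

For large $\mathfrak p$, these $2k$ integers are distinct and comparable to $N$.

### 4.2. Coupling over the whole ring

**Proposition 2.** *There is a preliminary design at scale $1$ consisting of strictly positive trigonometric polynomials.*

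*Proof.* Take $\kappa=K+h$, where $2K=N-\frac14$ and

$$
h=2\sum_{j=1}^k\Big[\xi_j\cos(l_j+n_j)x+\Big(\frac14+\frac{y_j}{K}\Big)\cos2n_jx\Big].\tag{17}
$$

The parameters $\xi_j,y_j$ will stay bounded as $N\to\infty$. Hence $\kappa>0$ and $\bar\kappa>\Lambda$ for large $N$.

*Levels at $\gamma=0$.* Write $h_{qp}=\langle e_q,he_p\rangle$. If $q\ne p$ and $h_{qp}\ne0$, then $|p-q|$ or $p+q$ is a frequency of $h$. Therefore $|q^2-p^2|$ is at least a constant times $N$. The vector

$$
w_p=e_p\mp\sum_{q\ne p}\frac{h_{qp}}{q^2-p^2}\,e_q
$$

then satisfies $\|w_p-e_p\|=O(1/N)$ and

$$
(A_\pm-p^2\mp K\mp h_{pp})w_p=\pm(h-h_{pp})(w_p-e_p)=O(1/N).
$$

It follows that, uniformly in $p$,

$$
\mu_p^\pm=p^2\pm K\pm h_{pp}+O(1/N).\tag{18}
$$

To justify the labelling, note that the eigenvalues so located increase strictly with $p$. For large $p$ the label is forced by the min–max bound $|\mu_p^\pm\mp K-p^2|\le\|h\|_\infty$. Counting then fixes the lower labels.

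The frequencies $l_j+n_j$ are odd. By (4), $h_{pp}=0$ unless $p$ is one of the $n_j$. In that case $h_{pp}=\frac14+O(1/N)$ in the even sector and $-\frac14+O(1/N)$ in the odd sector. Now

$$
\mu_p^+-\mu_q^-=p^2-q^2+N-\tfrac14+h_{pp}+h_{qq}+O(1/N).
$$

This is $O(1/N)$ for the $k$ even pairs $(p,q)=(n_j,l_j)$. In every other case its modulus is at least $\frac14-O(1/N)$. Levels of the same operator $A_\pm$ are also uniformly separated.

*Tuning.* The $j$th pair has eigenfunctions $u_j=e_{n_j}+O(1/N)$ and $v_j=e_{l_j}+O(1/N)$ in $L^2$, because the neighboring squares are at distance of order $N$. Equations (4) and (8) give

$$
\langle u_j,hv_j\rangle=\xi_j+O(1/N),\qquad K\delta_j=K\delta_j\big|_{y=0}+y_j+O(1/N).
$$

The quantity $K\delta_j|_{y=0}$ is continuous in $\xi$ and bounded, by (18). Choose

$$
\xi_j=-\tfrac12(\theta_j^-+\theta_j^+),\qquad y_j=-\theta_j^-\theta_j^+-K\delta_j\big|_{y=0}.
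$$

*Adding gain and loss.* By (9), $S^{-1}L(\gamma)S=L(0)+X$ with

$$
X=-\frac{\gamma^2}{2K}J-\frac{\gamma}{K}hE+O(N^{-2})
$$

for complex $|\gamma|\le\Lambda+1$. Since $\|X\|=O(1/N)$, (F1) and Lemma 1 give (D1). Equation (6) gives

$$
-Kf_j(\gamma)=\gamma^2+2\xi_j\gamma-K\delta_j+O(1/N)=F_j(\gamma)+O(1/N).
$$

Cauchy's estimate makes this a $C^1$ bound on $[-\Lambda,\Lambda]$, which proves (D2). ∎

### 4.3. Coupling confined to an arc

**Proposition 3.** *Let $0<W<\pi$. For every sufficiently small $s>0$, there is a preliminary design at scale $s$ supported in $(-W,W)$.*

*Proof.* Fix one $N$ as in (16). We first construct a profile with $k$ exact crossings of zero overlap and no other crossings. We then unfold these crossings.

*Step 1: a decoupled model.* Choose $0<w<W'<W$ with $w^2/(\pi-w)^2$ irrational, and put $K=(\pi/w)^2N/2$. On the half ring, take $\kappa=K$ on $(0,w)$ and $\kappa=0$ on $(w,\pi)$. Impose an additional Dirichlet condition at $x=w$.

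In units of $(\pi/w)^2$, the inner levels are $p^2\pm N/2$ in the odd sector and $(p+\frac12)^2\pm N/2$ in the even sector. The outer levels are irrational. Therefore

$$
\lambda_j=(\pi/w)^2(n_j^2+N/2)
$$

is a simple eigenvalue of each of $A_+$ and $A_-$ in the odd sector. It is not an eigenvalue in the even sector.

The eigenfunctions on $(0,w)$ are $u_j\propto\sin(n_j\pi x/w)$ and $v_j\propto\sin(l_j\pi x/w)$, so $\delta_j=\chi_j=0$. Their spatial shapes do not mix when $\gamma\ne0$. Hence, with reference $L(0)$, $f_j=2\omega-2K$ and $f_j''(0)=-2/K\ne0$.

By (8), the gradients of $\delta_j$ and $\chi_j$ are $u_j^2+v_j^2$ and $-u_jv_j/K$. We claim that these $2k$ functions are linearly independent. In units of $\pi/w$, the products $u_jv_j$ contain the distinct odd frequencies $d_j$ and $N/d_j$. The sums of squares contain only the even frequencies $0$, $2n_j$ and $2l_j$, of which the nonzero ones are all distinct. This proves the claim.

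We can therefore choose $h_1,\dots,h_{2k}\in C_c^\infty(0,w)$ such that, under the perturbation $\sum_iy_ih_i$, the map

$$
y\longmapsto(\delta_j,\chi_j)_{j\le k}\tag{19}
$$

has an invertible Jacobian at $y=0$.

*Step 2: replacing the wall by a coupling.* Remove the Dirichlet condition and add to $\kappa$ a point coupling of strength $T>0$ at $w$. By Krein's formula [17], the resolvent kernel of $A_\pm$ at a nonreal energy is

$$
\mathcal G_\pm(x,x')-\frac{\mathcal G_\pm(x,w)\,\mathcal G_\pm(w,x')}{\pm T^{-1}+\mathcal G_\pm(w,w)},
$$

where $\mathcal G_\pm$ is the kernel without the point coupling. As $T\to\infty$, this converges in operator norm to the Dirichlet resolvent for *both* signs. At fixed $T$, mollifying the profile changes the resolvent arbitrarily little, by (F2).

We thus obtain smooth nonnegative profiles whose resolvents converge in both sectors to those of Step 1. They are supported in $(-W',W')$ and equal $K$ near the supports of the $h_i$.

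Derivatives of the resolvent in $\gamma$ and $y$ are products of resolvents and fixed bounded operators, so they converge too. Apply the inverse function theorem to a sufficiently good approximation. After a small adjustment of $y$, we get a smooth profile $\kappa^*\ge0$ such that:

- $\delta_j=\chi_j=0$ and $f_j''(0)\ne0$ for all $j$;
- the Jacobian of (19) is invertible;
- the energies of the $k$ crossings, still denoted $\lambda_j$, are distinct from each other and from all other levels in both sectors.

*Step 3: removing unwanted crossings.* Since $\bar\kappa^*>0$, Lemma 2 shows that only finitely many other equalities $\mu_p^+=\mu_q^-$ can hold within a sector. All remaining gaps are bounded below.

Take a nonnegative $g\in C_c^\infty(W',W)$ and add $\epsilon g$ to $\kappa^*$. Use the implicit function theorem to adjust $y=y(\epsilon)$ so that all $\delta_j$ and $\chi_j$ remain zero.

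Consider an unwanted crossing with eigenfunctions $u,v$ and energy $\lambda$. Here $\lambda>0$ because $A_+>0$, and $\lambda\ne\lambda_j$. The derivative of its detuning at $\epsilon=0$ is $\int g\Phi$, where

$$
\Phi=u^2+v^2-\sum_j\big(C_j\nabla\delta_j+C_j'\nabla\chi_j\big)
$$

and the constants $C_j,C_j'$ do not depend on $g$.

On $(W',\pi)$ the coupling vanishes. There $u$ and $v$ are nonzero real multiples of the same sine or cosine, because they obey the same equation and the same condition at $\pi$. Thus $u^2+v^2$ contains $e^{2\mathrm i\sqrt\lambda x}$ with a nonzero coefficient.

On the same interval, $R_+v_j$ and $R_-u_j$ solve $-\phi''-\lambda_j\phi=v_j$ and $-\phi''-\lambda_j\phi=u_j$, respectively. By (8), $\nabla\delta_j$ and $\nabla\chi_j$ are therefore combinations of $1$ and $e^{\pm2\mathrm i\sqrt{\lambda_j}x}$ with polynomial coefficients. Hence $\Phi$ is analytic and not identically zero on $(W',W)$.

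Choose a point where none of the finitely many functions $\Phi$ vanishes, and concentrate $g$ near it. A small $\epsilon>0$ then removes all unwanted crossings and creates no new ones. The properties listed in Step 2 persist. We take the resulting profile as the new origin $y=0$.

*Step 4: unfolding.* Put $\varrho_j=f_j''(0)/2\ne0$ at this profile. Since (19) is locally invertible, we can choose $y=O(s)$, continuously in $\theta$, so that

$$
\delta_j=\varrho_js^2\theta_j^-\theta_j^+,\qquad 2\chi_j=-\varrho_js(\theta_j^-+\theta_j^+).
$$

By (7) and Taylor's formula,

$$
\frac{f_j(s\gamma)}{\varrho_js^2}=F_j(\gamma)+O(s)\quad\text{in }C^1[-\Lambda,\Lambda].
$$

This gives (D2). All other levels are uniformly separated and the total perturbation is $O(s)$, so (F1) gives (D1). For small $s$ the profile is nonnegative and its mean exceeds $s\Lambda$. ∎

### 4.4. Final threshold and exact transition points

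The last interval is produced by a fine grating. It is almost invisible to low harmonics, but it weakens the coupling felt by one high odd harmonic.

*Proof of Theorem 2.* Start from a preliminary design $\kappa_\theta$ at scale $s$. For $|\zeta-c|\le\eta$ and a large integer $\nu$, set

$$
\tilde\kappa(x)=\kappa_\theta(x)\,\frac{1-r^2}{1-2r\cos2\nu x+r^2},\qquad r=1-\frac{s\zeta}{\bar\kappa_\theta}\in(0,1).\tag{20}
$$

The second factor is the Poisson kernel $\sum_{i\in\mathbb Z}r^{|i|}\cos 2i\nu x$. It preserves smoothness, analyticity, positivity and support. The profiles $\tilde\kappa$ are bounded by some $R\ge\max(1,s\Lambda)$ independent of $\nu$. All estimates below are uniform on the compact set of parameters $(\theta,\zeta)$.

*High harmonics.* Let $\hat\kappa_q$ and $\bar\kappa$ refer to $\kappa_\theta$. Since $|\hat\kappa_q|\le C/|q|$,

$$
\widehat{\tilde\kappa}_{2p}=\sum_ir^{|i|}\hat\kappa_{2(p-i\nu)}=r^{i_p}\hat\kappa_{2(p-i_p\nu)}+O(1/\nu),\tag{21}
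$$

where $i_p$ is a nearest integer to $p/\nu$. In particular, up to $O(1/\nu)$, the mean of $\tilde\kappa$ is $\bar\kappa$ and its coefficient at $2\nu$ is $r\bar\kappa$.

For $p\ge p_0$ with $p\ne\nu$, the main term of (21) has modulus at most $\sigma r\bar\kappa$, with a fixed $\sigma<1$. There are three cases.

- If $i_p=0$, we have $|\hat\kappa_{2p}|\le r\bar\kappa/2$ once $p_0$ is large.
- If $i_p=1$, we use $\sup_{\theta,\,q\ne0}|\hat\kappa_q|/\bar\kappa<1$. This follows from $\kappa_\theta\ge0$, the decay of $\hat\kappa_q$, and compactness.
- If $i_p\ge2$, the term is at most $r^2\bar\kappa$.

By (11), the odd harmonic $p=\nu$ has threshold

$$
\tau_*=(1-r)\bar\kappa+O(1/\nu)=s\zeta+O(1/\nu).
$$

Every other harmonic with $p\ge p_0$, including the even one with $p=\nu$, has threshold at least

$$
s\zeta+(1-\sigma)r\bar\kappa-O(1/p_0)-O(1/\nu).
$$

Choose first $p_0$ and then $\nu$ large. Then $\tau_*$ is the smallest high-harmonic threshold. By Lemma 2 and Proposition 1, every $\gamma>\tau_*$ is broken, and all high harmonics are real for $\gamma\le\tau_*$.

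*Low harmonics.* We may assume that the $k$ designed pairs lie inside the fixed contour of Lemma 2. The Poisson kernel minus $1$ has a primitive of size $O(1/\nu)$ that vanishes at $0$ and $\pi$. Integration by parts gives

$$
\Big|\int_0^\pi(\tilde\kappa-\kappa_\theta)\phi\psi\,dx\Big|\le\frac C\nu\|\phi\|_{H^1}\|\psi\|_{H^1}.
$$

By (F2) and compactness, the finitely many undesigned low eigenvalues remain simple and real for $|\gamma|\le s\Lambda$ when $\nu$ is large.

For the designed pairs, keep the same reference operators and the same similarity, if one was used. Their splitting functions converge in $C^1$ as $\nu\to\infty$. Each therefore still has exactly two simple zeros $z_j^\pm$. These depend continuously on $(\theta,\zeta)$ and satisfy $|z_j^\pm-s\theta_j^\pm|\le s\eta$.

*Exact endpoints.* Fix $\nu$ so large that also $|\tau_*-s\zeta|\le s\eta$. Define

$$
Z(\theta,\zeta)=s^{-1}\big((z_j^-,z_j^+)_{j\le k},\ \tau_*\big).
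$$

This map is continuous on the cube of half-side $\eta$ centered at $Y_*=((-a_j,b_j)_{j\le k},c)$. It differs from the identity by at most $\eta$ in each coordinate. Thus $Y\mapsto Y_*+Y-Z(Y)$ maps the cube into itself, and Brouwer's theorem gives a point with $Z(Y)=Y_*$.

At this point, $f_j(\gamma)$ equals $(\gamma+sa_j)(\gamma-sb_j)$ times a continuous function without zeros on $[-s\Lambda,s\Lambda]$. By (5), the $j$th pair is nonreal in this range exactly for $sa_j<|\gamma|<sb_j$. Also $\tau_*=sc<s\Lambda$. Hence

$$
\mathcal B(\tilde\kappa)=\bigcup_{j=1}^k(sa_j,sb_j)\cup(sc,\infty)=s\,\mathcal U.
$$

Proposition 2 now gives part (a), and Proposition 3 gives part (b). ∎

At each positive endpoint, exactly one of $f(\pm\gamma)$ vanishes for the relevant pair. All the prescribed transitions therefore occur at exceptional points.

## 5. Conclusions

We have classified the $\mathcal{PT}$ phase sequences of two coupled rings under increasing gain and loss. Every bounded even coupling produces finitely many broken intervals and is broken above its absolute mean. Conversely, every finite sequence ending in a broken phase occurs, with its transition points prescribed exactly. After a common rescaling of those points, the coupling can be confined to any given short arc.

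For the super-Gaussian profile, each of the three re-entrant scans observed in Ref. [9] can contain arbitrarily many windows. The generic weak-gain width scan contains exactly $\mathcal N(\kappa_0)$ of them away from the narrow-contact edge.

These results concern the linear model (1), and the Kerr states of Ref. [9] are not treated. The constructions may require large amplitudes and fine spatial structure, and we have not estimated their size or the range of gain covered by Theorem 1(a). Whether the rescaling in Theorem 2(b) can be removed for couplings confined to a fixed arc remains open.
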